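\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{llt}{Theorem (Larose, Loten and Tardif)}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Pat}{\mathcal{P}}
\newcommand{\Ram}{\mathsf{Ram}}
\newcommand{\blank}{\square}

\begin{document}

\title[Deciding second-order quantifier elimination]
{Deciding second-order quantifier elimination:\\
finite duality over positive classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elimination procedures find first-order equivalents of many second-order sentences, but their failure does not show that no equivalent exists. A complete test is known for constraint satisfaction problems, where first-order definability amounts to finite duality. That test relies on sparse instances, which are unavailable when absent tuples impose constraints too.

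We prove that finite duality remains decidable when the instances are restricted to the models of any finite set of positive universal sentences, in any relational signature. We deduce that it is decidable whether a sentence $\exists\bar X\forall x\forall y\,\varphi$, with $\varphi$ quantifier-free, has a first-order equivalent. The same holds with any number of universal variables if the atoms are uniform. This settles the finite obstruction problem for generalised matrix partitions of arbitrary arity. With three variables and no uniformity condition, the existence of an equivalent is undecidable.
\end{abstract}

\maketitle

\section*{Introduction}

The elimination problem asks for a first-order equivalent of a given sentence with quantifiers over relations. Ackermann \cite{Ack} showed that it does not always have a solution. He also found a basic method for solving it, which replaces a quantified relation by the least solution of its constraints. The procedures that grew out of his work are surveyed in \cite{GSS}. None of them can be a complete test, since the existence of an equivalent is undecidable for modal formulae \cite{Cha} and for Datalog programs \cite{GMSV}.

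Complete tests are known for several restricted classes, among them monadic Datalog \cite{CGKV}, guarded fixed points \cite{BOW} and monotone monadic SNP \cite{FKL}. They rest on sparse or tree-like instances. The test we need concerns the property of having a homomorphism to a fixed finite structure $H$, written $G\to H$. One says that $H$ has \emph{finite duality} if there is a number $d$ such that every finite $G\not\to H$ has a substructure with at most $d$ elements that does not map to $H$.

\begin{llt}
There is an algorithm that decides whether a finite relational structure has finite duality, and computes a suitable $d$ if it does.
\end{llt}

Both parts are in \cite{LLT}. For the second, one searches for a one-tolerant power of $H$ that maps to $H$.

The situation changes when non-edges constrain a solution as well as edges, for then no instance is sparse. Such problems were studied as \emph{full} constraint satisfaction problems in \cite{FH06}. The best known are the matrix partition problems, in which a matrix with entries $0,1,*$ prescribes the adjacency between the parts of a partition. Feder, Hell and Xie \cite{FHX} asked which matrices have finitely many minimal obstructions; see also the survey \cite{Hell}. The number is finite if the matrix has no $*$ \cite{FH08,BNP}. It is infinite for the so-called unfriendly matrices \cite{FHX}, and for almost all friendly ones \cite{Mon}. Barsukov and Kant\'e \cite{BK} carried the problem over to arbitrary relational signatures. They showed that finiteness is unaffected by allowing $*$ in the input, but obtained no criterion for it.

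Here we solve the problem for arbitrary signatures, as a consequence of an extension of the theorem above. Our results are the following.

\begin{itemize}
\item Given a finite structure $H$ and a finite set $T$ of positive universal sentences, one can decide whether $H$ has finitely many minimal obstructions among the models of $T$, and list them if so (Theorem~\ref{main}).
\item One can decide whether a sentence $\exists\bar X\forall x\forall y\,\varphi$ has a first-order equivalent, and construct one if so. Here $\varphi$ is any quantifier-free relational formula with equality, and the arities are unrestricted. This extends to \emph{uniform} sentences with any number of variables (Theorem~\ref{uniform}), which include all generalised matrix partition problems.
\item For sentences $\exists X\forall x\forall y\forall z\,\varphi$ the question is undecidable, already for one unary $X$ and without equality (Theorem~\ref{three}).
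\end{itemize}

The main proof has three steps. Ramsey's theorem replaces large obstructions by explicit test structures, which are variants of the one-tolerant powers of \cite{LLT}. A piercing theorem for unions of intervals then splits a test structure into boundedly many sorts, so that each axiom can be satisfied by an atom depending on the sorts alone. This step handles arbitrary arities, and axioms whose atoms concern different tuples. After it, sparse instances are available again, and \cite{LLT} bounds the size of the test.

Section~1 collects definitions and tools. Section~2 describes the decision procedure, and Section~3 gives examples. Section~4 proves the procedure correct. Section~5 contains the results on quantifier elimination, and Section~6 lists some remaining questions.

\section{Preliminaries}

\subsection{Obstructions and first-order equivalents}

Signatures are finite and relational, without nullary symbols. Structures are non-empty unless we say otherwise, and substructures are induced. A \emph{fact} of a structure is a relation symbol together with a tuple in its interpretation. We write $[n]$ for $\{1,\dots,n\}$. Equivalence of sentences refers to all structures, finite or infinite. Elsewhere structures are finite.

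A \emph{minimal countermodel} of a sentence is a finite structure that falsifies it, while all its proper substructures satisfy it. We count structures up to isomorphism. The following consequence of compactness is standard.

\begin{lem}\label{compact}
A sentence $\Phi=\exists\bar X\forall\bar x\,\varphi$, with $\varphi$ quantifier-free, has a first-order equivalent if and only if it has finitely many minimal countermodels.
\end{lem}

\begin{proof}
By propositional compactness, $\Phi$ holds in a structure exactly when it holds in all its finite substructures. So $\Phi$ is equivalent to the set of first-order sentences ``$B$ does not embed'', where $B$ ranges over the minimal countermodels. If this set is finite, take its conjunction. If $\Phi$ has a first-order equivalent, then finitely many members of the set imply $\Phi$. Every minimal countermodel then embeds one of the corresponding structures $B$, and is isomorphic to it by minimality.
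\end{proof}

A \emph{positive clause} is a sentence $\forall\bar x\,(\alpha_1\vee\dots\vee\alpha_q)$ in which each $\alpha_i$ is a relational atom or an equality. Every positive universal sentence is a conjunction of such clauses. Let $T$ be a finite set of positive clauses, and $H$ a structure of the same signature. We do not assume $H\models T$.

\begin{defi}
An \emph{obstruction} for $(T,H)$ is a model $G$ of $T$ with $G\not\to H$. It is \emph{minimal} if all its proper substructures map to $H$. The pair $(T,H)$ has \emph{finite duality} if it has finitely many minimal obstructions. A number $k\ge1$ is a \emph{bound} for $(T,H)$ if all minimal obstructions have at most $k$ elements.
\end{defi}

Substructures of models of $T$ are models of $T$. Hence, if $k$ is a bound, a model of $T$ maps to $H$ whenever all its substructures with at most $k$ elements do.

\subsection{Sorted structures}

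A \emph{sorted structure} is a structure in which each element is assigned one sort from a fixed finite set. Homomorphisms of sorted structures preserve sorts. Finite duality of a sorted structure is defined as in the introduction, with sorted structures as instances.

\begin{lem}\label{sorted}
From a signature $\sigma$ and numbers $\pi,h$ one can compute $d\ge1$ with the following property. Let $M$ be a sorted $\sigma$-structure with at most $\pi$ sorts, each having between $1$ and $h$ elements. If $M$ has finite duality, then a sorted structure maps to $M$ whenever all its substructures with at most $d$ elements do.
\end{lem}

\begin{proof}
Replace each symbol $R$ by one symbol for each tuple of sorts of its arguments, and forget the sorts of the elements. This does not affect the existence of homomorphisms to $M$, because every sort of $M$ is non-empty.

A structure in the new signature either comes from a sorted structure, or has two facts that assign different sorts to one element. In the latter case those two facts already prevent a homomorphism to $M$. So the translation of $M$ has finite duality if $M$ does. Apply the theorem of Larose, Loten and Tardif to the finitely many possible translations, and take the largest bound returned.
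\end{proof}

\subsection{Words and intervals}

Subwords need not be contiguous. A non-empty word is \emph{$Q$-rich} if every word of length $Q$ over its set of letters is a subword of it. The next proof uses the arch factorisation of \cite{Heb}.

\begin{lem}\label{factor}
A word with at most $h$ different letters is a concatenation of at most $(2Q)^h$ factors, each of which is $Q$-rich or a single letter.
\end{lem}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Suppose that $w$ is not $Q$-rich. Repeatedly remove the shortest prefix containing all the letters of $w$. This can be done fewer than $Q$ times, since otherwise $w$ would be $Q$-rich. Each removed prefix is a word with fewer letters followed by a single letter, and the remainder also has fewer letters. This gives at most $Q(2Q)^{h-1}+Q\le(2Q)^h$ factors.
\end{proof}

An \emph{$m$-interval} is a non-empty union of at most $m$ closed real intervals. Gy\'arf\'as and Lehel \cite{GL} proved the next theorem with a larger bound.

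\begin{thm}[Alon \cite{Alon}]\label{pierce}
If a finite family of $m$-intervals has no $e$ pairwise disjoint members, then some set of at most $2m^2e$ points meets all its members.
\end{thm}

If all endpoints are integers, the points can be taken to be integers by rounding down.

\section{The decision procedure}

Fix $(T,H)$, in a signature $\sigma$. Let $h=|H|$, and call the elements of $H$ \emph{letters}. Choose $r,q\ge1$ such that every clause has at most $r$ variables and at most $q$ atoms. Adding dummy variables, we write all clauses with variables $x_1,\dots,x_r$. Put
\[
Q=q+(q+1)r,\qquad m=(2Q)^h,\qquad t=m+1.
\]

\subsection{Profiles and test structures}

A \emph{pattern} is a sequence $(A_1,\dots,A_m)$ of non-empty subsets of $H$, called its \emph{blocks}. A word \emph{follows} the pattern if it belongs to $A_1^*\cdots A_m^*$. The pattern is \emph{constant with letter $a$} if all its blocks are $\{a\}$.

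\begin{defi}
A \emph{profile} $\Pi$ consists of a set $\Pat$ of patterns, a set $Z$ with at most $rh$ elements, and a map $\zeta:Z\to H$. We call $Z$ the \emph{kernel}. The members of the disjoint union of $\Pat$ and $Z$, which must be non-empty, are the \emph{species}. The pattern of a species $z\in Z$ is the constant pattern with letter $\zeta(z)$.
\end{defi}

Up to renaming the kernel, there are finitely many profiles. In the next definition, a \emph{chain} is a non-empty subset of $[m]^r$ that is linearly ordered by the coordinatewise order.

\begin{defi}
Let $s_1,\dots,s_r$ be species, let $(A^j_1,\dots,A^j_m)$ be the pattern of $s_j$, and let $\Gamma$ be a chain. An atom is \emph{safe} for these data in either of two cases:
\begin{enumerate}
\item it is $x_i=x_j$, where $i=j$ or $s_i=s_j\in Z$;
\item it is relational, and it is true in $H$ under every assignment in $A^1_{b_1}\times\dots\times A^r_{b_r}$, for every $(b_1,\dots,b_r)\in\Gamma$.
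\end{enumerate}
The profile is \emph{admissible} if every clause of $T$ has a safe atom for every choice of $s_1,\dots,s_r$ and $\Gamma$.
\end{defi}

Admissibility is a finite condition. Let $\blank$ be a new symbol, the \emph{blank}.

\begin{defi}
For $n\ge1$, the \emph{test structure} $K_n(\Pi)$ has the following elements $(s,\beta,w)$.
\begin{enumerate}
\item For $s=(A_1,\dots,A_m)\in\Pat$, the map $\beta:[n]\to[m]$ is non-decreasing, and $w$ is a word of length $n$ with at most $t$ blanks such that $w(i)\in A_{\beta(i)}$ whenever $w(i)\ne\blank$.
\item For each $z\in Z$ there is one element, also denoted by $z$, with $s=z$, with $\beta$ constantly $1$, and with $w$ constantly $\zeta(z)$.
\end{enumerate}
The indices $i\in[n]$ are \emph{columns}. A tuple belongs to a relation $R$ if, in every column where none of its members has a blank, their letters form a tuple of $R^H$.
\end{defi}

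\begin{lem}\label{basic}
Let $\Pi$ be admissible.
\begin{enumerate}
\item For every clause and every assignment in $K_n(\Pi)$, some atom of the clause is true and is either relational, or trivial, or an equality between variables assigned the same kernel element. In particular, $K_n(\Pi)\models T$.
\item If $kt<n$, every substructure of $K_n(\Pi)$ with at most $k$ elements maps to $H$.
\item If $1\le n'\le n$, then $K_n(\Pi)\to K_{n'}(\Pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let the assigned elements be $(s_j,\beta_j,w_j)$. The tuples $(\beta_1(i),\dots,\beta_r(i))$, for $i\in[n]$, form a chain. An atom that is safe for this chain is true. For (2), some column has no blank in any of the given elements, and reading that column is a homomorphism. For (3), delete columns.
\end{proof}

\subsection{The procedure}

For $n\ge1$, let $\Ram(n)$ be the least number with the following property: every colouring of the $Q$-element subsets of a set of that size with $2^{h^Q}$ colours has a homogeneous set of size $\max(n,Q)+rht$. By Ramsey's theorem, $\Ram$ is a well-defined computable function.

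\begin{description}
\item[Step 1] Compute
\[
s_0=2^{hm}+rh,\qquad c_0=2^{h+2}s_0r^2m^4,\qquad \pi=s_0m^{c_0}.
\]
The first number bounds the number of species in a profile.
\item[Step 2] Compute the number $d$ of Lemma~\ref{sorted} for $\sigma,\pi,h$, and put
\[
n_0=c_0+(c_0+1)(dt+1).
\]
\item[Step 3] List the admissible profiles $\Pi$, and test whether $K_{n_0}(\Pi)\to H$ for each of them.
\item[Step 4] If a test fails, report that $(T,H)$ does not have finite duality. Otherwise report that it does, and return the minimal obstructions with fewer than $\Ram(n_0)$ elements.
\end{description}

\section{Some examples}

\begin{exa}
If $T$ is empty, every profile is admissible. For the pattern whose blocks all equal $H$, the test structure contains all words with at most $t$ blanks. It plays the role of the tolerant powers in \cite{LLT}. A non-empty $T$ can exclude this pattern.
\end{exa}

\begin{exa}\label{reach}
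Let $H$ have letters $0,1$, a binary relation $E$ interpreted as $\le$, and unary relations $S=\{1\}$ and $F=\{0\}$. Then $G\to H$ says that there is no directed path from $S$ to $F$. Let $T$ consist of
\[
\forall x\forall y\,(x=y\vee E(x,y)\vee E(y,x)).
\]
A pattern with a block $\{0,1\}$ cannot occur in an admissible profile, since neither relational atom would be safe.

The profile with empty kernel and the single pattern $(\{0\},\{1\},\dots,\{1\})$ is admissible. Indeed, a chain cannot contain both a pair $(1,b)$ and a pair $(b',1)$ with $b,b'>1$, so one of the two relational atoms is safe. In the test structure, $1^n$ lies in $S$ and $0^n$ lies in $F$. They are joined by a path made of the steps
\[
0^i1^{n-i},\qquad 0^i\,\blank\,1^{n-i-1},\qquad 0^{i+1}1^{n-i-1}.
\]
So the test fails for every $n$, and $(T,H)$ does not have finite duality.
\end{exa}

\begin{exa}
Keep $S$ and $F$, but interpret $E$ as equality. Now $G\to H$ says that no undirected path joins $S$ to $F$. Let $T$ consist of
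\[
\forall x\forall y\forall z\,\bigl(x=y\vee y=z\vee x=z\vee E(x,y)\vee E(y,z)\vee E(x,z)\bigr).
\]
A shortest path from $S$ to $F$ in a model of $T$ has at most four vertices, since otherwise its first, third and fifth vertices would violate the clause. Thus $(T,H)$ has finite duality, although $H$ does not. Here $T$ imposes no condition on any single pair of elements.
\end{exa}

\section{Correctness of the procedure}

\subsection{From obstructions to test structures}

\begin{lem}\label{ramsey}
Let $G$ be a minimal obstruction with at least $\Ram(n)$ elements. There are an admissible profile $\Pi$ with kernel $Z\subseteq G$ and a homomorphism $G\to K_n(\Pi)$ that sends each $z\in Z$ to $z$, and every other element to one whose species is a pattern.
\end{lem}

\proof
For each $v\in G$ choose a homomorphism $f_v:G-v\to H$. Order $G$ linearly, and form the table whose entry in row $g$ and column $v$ is $f_v(g)$, with a blank if $g=v$. A row \emph{shows} a word on an increasing tuple of columns if its entries there spell that word. This term will always refer to the original table.

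Colour each increasing $Q$-tuple of columns by the set of words in $H^Q$ that are shown on it. Retain a homogeneous set of $\max(n,Q)+rht$ columns, and let $\Lambda$ be its colour.

\emph{The profile.} Take a row $g$, omit its blank if it has one, and factor it by Lemma~\ref{factor}. Replace by blanks the factors that are not $Q$-rich. The row now has at most $t$ blanks. There are more than $t$ columns, so some rich factor remains. List the sets of letters of the rich factors in order, repeating the last one until the list has length $m$. This gives a pattern $P_g$. Richness and homogeneity imply:
\begin{equation}\label{lambda}
\text{every word of length $Q$ that follows $P_g$ belongs to $\Lambda$.}
\end{equation}

For each letter $a$, consider the rows whose pattern is constant with letter $a$. If there are at least $r$ of them, mark $r$ of them. Otherwise mark them all, put them into $Z$, and let $\zeta$ send them to $a$. Let $\Pat=\{P_g:g\notin Z\}$. This defines $\Pi$.

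Discard the columns in which a marked row has a blank, old or new. At least $\max(n,Q)$ columns remain. Restrict the rows to $n$ of them. Each row $g\notin Z$ then gives an element of $K_n(\Pi)$ of species $P_g$, with $\beta$ read off from its factorisation and extended monotonically to the blank columns. Each row $z\in Z$ gives the element $z$. The resulting map is a homomorphism, because each $f_v$ is one.

\emph{Admissibility.} Suppose that a clause has no safe atom for $s_1,\dots,s_r$ and $\Gamma$. For each relational atom, choose a member of $\Gamma$ and an assignment from the corresponding blocks that falsifies it. Add arbitrary further such assignments until there are $q$ of them, and list them in non-decreasing order along $\Gamma$. Their $j$th coordinates form a word $y_j$ of length $q$ that follows the pattern of $s_j$. Every relational atom of the clause fails at some position of $(y_1,\dots,y_r)$.

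Choose $Q$ of the remaining columns. Call $q$ of them \emph{main}, in such a way that each of the $q+1$ gaps around the main columns contains $r$ chosen columns. We claim that if $s_j\in\Pat$, then at least $r$ rows show $y_j$ on the main columns.

If $s_j$ is constant, the marked rows with that pattern do so. Otherwise, writing $s_j=(A_1,\dots,A_m)$, there are distinct letters $a\in A_b$ and $a'\in A_{b'}$ with $b\le b'\le b+1$. Take the gap after the last letter of $y_j$ that was drawn from a block of index at most $b$, or the first gap if there is no such letter. Fill it with $a^i(a')^{r-i}$, where $0\le i\le r$. Fill each other gap with a fixed letter from the block of the preceding main position, using $A_1$ for the first gap. We obtain $r+1$ different words of length $Q$ that follow $s_j$. By \eqref{lambda} they are all shown on the chosen columns, necessarily by different rows. This proves the claim.

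Put $g_j=s_j$ if $s_j\in Z$. For the other indices $j$, use the claim to choose in turn a row $g_j$ that shows $y_j$ and differs from all rows already chosen. Every equality of the clause is false at $(g_1,\dots,g_r)$, as it was not safe. Every relational atom is false there too, since its image under $f_v$ is false for some main column $v$. This contradicts $G\models T$.
\qed

\subsection{Cutting a test structure into sorts}

Let $\Pi$ be admissible and let $C\subseteq[N]$. The \emph{$C$-sort} of an element $(s,\beta,w)$ of $K_N(\Pi)$ is the pair $(s,\beta|_C)$. We consider only sorts that occur. Each kernel element is alone in its sort, which we call a \emph{kernel sort}.

The point of the next lemma is that its bound is independent of $N$ and of $f$.

\begin{lem}\label{cut}
Let $f:K_N(\Pi)\to H$ be a homomorphism. There is a set $C\subseteq[N]$ with $|C|\le c_0$ that has the following property. Write $L(\xi)$ for the image under $f$ of the $C$-sort $\xi$. For every clause and all sorts $\xi_1,\dots,\xi_r$, the clause contains either
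\begin{enumerate}
\item an equality $x_i=x_j$, where $i=j$ or $\xi_i=\xi_j$ is a kernel sort; or
\item a relational atom that is true in $H$ under every assignment in $L(\xi_1)\times\dots\times L(\xi_r)$.
\end{enumerate}
\end{lem}

\proof
For $u=(s,\beta,w)$ and $b\in[m]$, let $\theta_b(u)$ be the number of columns $i$ with $\beta(i)\le b$. Thus, for $i\in[N]$,
\begin{equation}\label{threshold}
\beta(i)\le b\quad\Longleftrightarrow\quad i\le\theta_b(u).
\end{equation}

A \emph{kind} is a pair $(s,V)$, where $s$ is a species and $\emptyset\ne V\subseteq H$. A \emph{bundle} of this kind is a family $(u_a)_{a\in V}$ of elements of species $s$ with $f(u_a)=a$. For a bundle, let $I_b$ be the smallest closed interval containing all the numbers $\theta_b(u_a)$.

Given $D\subseteq\{0,\dots,N\}$, call the index $b$ \emph{pinned} if $I_b$ is a single point of $D$, and \emph{free} if $I_b\cap D=\emptyset$. A bundle is \emph{regular} if every index is pinned or free. Its \emph{support} is then the union of the intervals $I_b$ with $b$ free. Put $e=r^2m$. A kind is \emph{spread} if it has $e$ regular bundles with pairwise disjoint supports. A bundle with empty support may be used repeatedly here.

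\emph{Choosing $C$.} Start with $D=\emptyset$. Suppose that some kind has a regular bundle but is not spread. The supports of its regular bundles are then $m$-intervals, and no $e$ of them are pairwise disjoint. By Theorem~\ref{pierce}, at most $2m^2e$ integers meet them all. Add these integers to $D$, and repeat.

A bundle that is regular after such a step was regular before it, and its pinned indices stay pinned. If it belongs to the kind just treated, it has gained a pinned index. So each kind is treated at most $m$ times. There are at most $2^hs_0$ kinds, and hence the process ends with $|D|\le 2^hs_0\cdot m\cdot2m^2e=c_0/2$. At that point every kind with a regular bundle is spread. Let
\[
C=\{p,p+1:p\in D\}\cap[N].
\]
By \eqref{threshold}, the $C$-sort of $u$ determines whether $\theta_b(u)$ is below, equal to, or above any given $p\in D$. Therefore a bundle contained in one sort is regular.

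\emph{Separating the bundles.} Fix sorts $\xi_1,\dots,\xi_r$, with species $s_1,\dots,s_r$. Each kind $(s_j,L(\xi_j))$ has a regular bundle, so it is spread. For each $j$, fix $e$ regular bundles of this kind with disjoint supports. The components of these supports are at most $em$ pairwise disjoint intervals.

Two such families of intervals have at most $2em$ intersecting pairs. Indeed, in an intersecting pair one interval contains the left endpoint of the other, and a left endpoint lies in at most one interval of the other family. Choose one of the $e$ bundles for each $j$, uniformly and independently. The probability that some two of the chosen supports meet is at most
\[
\binom r2\frac{2em}{e^2}<1.
\]
So there are regular bundles $B_1,\dots,B_r$ of the required kinds with pairwise disjoint supports. They need not lie in the sorts $\xi_j$; only their images under $f$ will matter.

For $j\ne j'$, an interval of $B_j$ and an interval of $B_{j'}$ are either disjoint or the same single point. For two free indices this follows from the choice of the bundles, and in the other cases from regularity. Consequently,
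\begin{equation}\label{order}
\text{the truth of $\theta_{b'}(u')<\theta_b(u)$ is the same for all $u\in B_j$ and $u'\in B_{j'}$.}
\end{equation}

\emph{Finding the atom.} Let $\Gamma$ consist of all tuples $(\beta_1(i),\dots,\beta_r(i))$, where $i\in[N]$ and the elements $u_j=(s_j,\beta_j,w_j)$ range over the bundles $B_j$. We claim that $\Gamma$ is a chain. Otherwise it contains $\bar b$ and $\bar b'$ with $b_j<b'_j$ and $b'_{j'}<b_{j'}$ for some $j\ne j'$. Say that they arise from $(\bar u,i)$ and $(\bar u',i')$. By \eqref{threshold},
\[
\theta_{b'_{j'}}(u_{j'})<i\le\theta_{b_j}(u_j)
\qquad\text{and}\qquad
\theta_{b_j}(u'_j)<i'\le\theta_{b'_{j'}}(u'_{j'}).
\]
This contradicts \eqref{order}.

By admissibility, the clause has a safe atom for $s_1,\dots,s_r$ and $\Gamma$. If it is an equality, (1) holds. Otherwise it is true in $K_N(\Pi)$ under every assignment in $B_1\times\dots\times B_r$. Applying $f$ gives (2).
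\qed

\subsection{Bounding the number of columns}

\begin{lem}\label{shrink}
If $(T,H)$ has finite duality, then $K_{n_0}(\Pi)\to H$ for every admissible profile $\Pi$.
\end{lem}

\proof
Let $k$ be a bound and put $N=kt+1$. By Lemma~\ref{basic}(1) and (2), there is a homomorphism $f:K_N(\Pi)\to H$. Apply Lemma~\ref{cut}, and regard $K_N(\Pi)$ as a sorted structure. It has at most $\pi$ sorts. For each clause and each $r$-tuple of sorts, fix an atom supplied by that lemma, and call it the \emph{default}.

A \emph{list system} $M$ assigns a non-empty set $M(\xi)\subseteq H$ to each sort, subject to two conditions:
\begin{itemize}
\item $M(\xi)$ is a singleton for each kernel sort;
\item each relational default for $\xi_1,\dots,\xi_r$ is true in $H$ under every assignment in $M(\xi_1)\times\dots\times M(\xi_r)$.
\end{itemize}
We regard $M$ as a sorted structure. Its elements of sort $\xi$ are the pairs $(\xi,a)$ with $a\in M(\xi)$, and a tuple belongs to a relation exactly when its tuple of letters does so in $H$. Thus $M\to H$ once the sorts are forgotten.

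The sets $L(\xi)$ form a list system $L$, and $K_N(\Pi)\to L$. Among the finitely many list systems to which $L$ maps, choose $L^*$ maximal in the homomorphism preorder. (The use of a maximal member is familiar from the theory of generalised dualities \cite{FNT}.)

\emph{The sorted structure $L^*$ has finite duality.} Let $\rho$ be the largest arity in $\sigma$, and put $k'=k+\rho|\sigma|k^\rho$. Let $I$ be a sorted structure whose substructures with at most $k'$ elements map to $L^*$. The disjoint union $J$ of $I$ and $L^*$ has the same property.

Form an unsorted structure $\widehat J$ as follows. First identify all elements of $J$ that have the same kernel sort. Then, for every clause and every assignment whose sorts have a relational default, add the fact that makes this default true. The equality defaults hold because of the identification. So $\widehat J\models T$.

Take at most $k$ elements of $\widehat J$. Choose a preimage in $J$ for each of them. For each fact among them that comes from $J$, choose one fact of $J$ that produces it. These choices involve at most $k'$ elements, which therefore map to $L^*$. The map respects the identification, since the kernel lists are singletons. It thus induces a map of the given elements into $H$ that preserves the facts coming from $J$. It also preserves the added facts, since $L^*$ is a list system.

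As $k$ is a bound, there is a homomorphism $g:\widehat J\to H$. Let $M(\xi)$ be the image under $g$ of the elements of sort $\xi$. It is non-empty because $J$ contains $L^*$, and it is a singleton for a kernel sort. The added facts make all relational defaults true on these sets. So $M$ is a list system, and $J\to M$. In particular $L^*\to M$, whence $M\to L^*$ by maximality. It follows that $I\to L^*$, as required.

\emph{Deleting columns.} The set $[N]\setminus C$ consists of at most $c_0+1$ maximal intervals. Shorten each one that has more than $dt+1$ columns to exactly $dt+1$ columns. This leaves $n'\le n_0$ columns, which include a copy of $C$. Define the sorts of $K_{n'}(\Pi)$ using that copy.

Take at most $d$ elements of $K_{n'}(\Pi)$. Each shortened interval has a column in which none of them is blank. Repeat that column, in both $\beta$ and $w$, until the interval has its original length. This adds no blanks, and preserves sorts and facts. So the chosen substructure maps to $K_N(\Pi)$, and hence to $L^*$. In particular, every sort of $K_{n'}(\Pi)$ is a sort of $K_N(\Pi)$.

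Lemma~\ref{sorted} now gives $K_{n'}(\Pi)\to L^*$. Together with Lemma~\ref{basic}(3), this yields $K_{n_0}(\Pi)\to H$.
\qed

\begin{thm}\label{main}
Let $T$ be a finite set of positive clauses and $H$ a finite structure. Then $(T,H)$ has finite duality if and only if $K_{n_0}(\Pi)\to H$ for every admissible profile $\Pi$. In that case every minimal obstruction has fewer than $\Ram(n_0)$ elements. Hence finite duality of $(T,H)$ is decidable, and the minimal obstructions can be listed when there are finitely many.
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{shrink}. If all the tests succeed, then by Lemma~\ref{ramsey} a minimal obstruction with at least $\Ram(n_0)$ elements would map to $H$, which is impossible.
\end{proof}

\section{Elimination results}

\subsection{Decidability for uniform sentences}

The following restriction is a form of the uniformity condition of Hella and Kuusisto \cite{HK}.

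\begin{defi}
A sentence
\[
\Phi=\exists\bar X\bigwedge_i\forall\bar x_i\,\varphi_i,
\]
with finitely many quantifier-free $\varphi_i$, is \emph{uniform} if every relational atom of $\varphi_i$ contains either just one variable, possibly repeated, or all the variables of $\bar x_i$. There is no restriction on equalities, negations or the arities of $\bar X$.
\end{defi}

Every sentence $\exists\bar X\forall x\forall y\,\varphi$ is uniform. Fix a uniform $\Phi$ over an input signature $\tau$, and let $r$ be the largest length of a tuple $\bar x_i$. Facts with more than $r$ distinct entries do not affect $\Phi$, and we disregard them.

For $\ell\in[r]$, an \emph{$\ell$-table} over a signature assigns truth values to the relational atoms whose variables are exactly $x_1,\dots,x_\ell$. Every tuple of $\ell$ distinct elements of a structure has a table. Conversely, a structure is specified by choosing, for each non-empty set of at most $r$ elements, an enumeration and a table for it.

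Let $H$ be the set of $1$-tables over $\tau\cup\bar X$. We call them \emph{colours}. For each $\ell$-table $\lambda$ over $\tau$, introduce an $\ell$-ary symbol $E_\lambda$. Put $(c_1,\dots,c_\ell)$ into $E_\lambda^H$ if $\lambda$ extends to a table $\lambda'$ over $\tau\cup\bar X$ with the following properties.
\begin{itemize}
\item If $\ell=1$, then $\lambda'=c_1$.
\item Every instance of every $\varphi_i$ obtained by mapping its variables onto $\{x_1,\dots,x_\ell\}$ is true. Here the $x_j$ denote distinct elements, atoms in $x_j$ alone are evaluated by $c_j$, and the other relational atoms by $\lambda'$.
\end{itemize}
Uniformity ensures that these data determine the truth value of each instance.

Let $T_\Phi$ consist of the clauses
\[
\forall x_1\dots\forall x_\ell\Bigl(\bigvee_{i<j}x_i=x_j\ \vee\ \bigvee_\lambda E_\lambda(x_1,\dots,x_\ell)\Bigr),\qquad \ell\in[r].
\]
For a $\tau$-structure $A$, let $G(A)$ have the same universe, and a fact $E_\lambda(\bar a)$ for each tuple $\bar a$ of distinct elements with table $\lambda$. Clearly $G(A)\models T_\Phi$, and $G$ commutes with taking substructures.

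\begin{lem}\label{translate}
We have $A\models\Phi$ if and only if $G(A)\to H$. A colouring of $A$ is a homomorphism $G(A)\to H$ as soon as it preserves the fact belonging to one enumeration of each set of at most $r$ elements.
\end{lem}

\begin{proof}
An expansion of $A$ consists of a colouring and an extended table for each set of between $2$ and $r$ elements. The truth of an instance of $\varphi_i$ depends only on the colours of the elements it uses and on the table of that set. So, once the colouring is fixed, the extended tables can be chosen independently. The relations $E_\lambda^H$ say when a suitable choice exists. That condition does not depend on the enumeration of the set.
\end{proof}

We cannot simply apply Theorem~\ref{main} to $(T_\Phi,H)$. A model of $T_\Phi$ may carry several tables on one tuple, and so impose constraints that no $\tau$-structure imposes. Several tables can be simulated by duplicating elements, but some elements may not admit duplication. We therefore fix a bounded set of exceptional elements first. In the rest of this subsection, $h$, $t$ and $\Ram$ are those of $(T_\Phi,H)$.

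Let $B$ be empty, or a model of $\Phi$ with at most $rh$ elements, and fix an order on $B$. A \emph{$B$-table} $\Lambda$ of arity $\ell\in[r]$ assigns an $(|Y|+\ell)$-table $\Lambda(Y)$ over $\tau$ to each $Y\subseteq B$ with $|Y|+\ell\le r$. It is meant to describe $Y$, listed in order, followed by $\ell$ further elements.

Take an $\ell$-ary symbol $E_\Lambda$ for each such $\Lambda$, and one binary symbol $U$. Let $T_B$ consist of
\[
\forall x\forall y\,U(x,y)
\qquad\text{and}\qquad
\forall x_1\dots\forall x_\ell\bigvee_\Lambda E_\Lambda(x_1,\dots,x_\ell),\quad\ell\in[r].
\]
The elements of $H_B$ are the triples $(\gamma,\Lambda_1,c)$, where $\gamma:G(B)\to H$ is a homomorphism, $\Lambda_1$ is a unary $B$-table and $c\in H$. Two triples are related by $U$ if they have the same $\gamma$. A tuple of $\ell$ triples, with colours $c_1,\dots,c_\ell$, belongs to $E_\Lambda$ if:
\begin{itemize}
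\item they all have the same $\gamma$;
\item $(\gamma(Y),c_1,\dots,c_\ell)\in E_{\Lambda(Y)}^H$ for every $Y$ in the domain of $\Lambda$;
\item in case $\ell=1$, the second component of the triple is $\Lambda$.
\end{itemize}
In particular, the unary relations of $H_B$ are pairwise disjoint.

\begin{lem}\label{blow}
If $\Phi$ has finitely many minimal countermodels, then every $(T_B,H_B)$ has finite duality.
\end{lem}

The proof uses a blow-up; related constructions appear in \cite{FHX,BK}.

\begin{proof}
Let $k\ge1$ bound the size of the minimal countermodels. Let $G\models T_B$, and suppose that its substructures with at most $k$ elements map to $H_B$. Then each $g\in G$ satisfies exactly one unary fact $E_{\Lambda_g}(g)$.

For a large number $\mu$, we build a random $\tau$-structure $A$ on the disjoint union of $B$ and $G\times[\mu]$. It contains $B$ as a substructure. For each non-empty set of at most $r$ new elements, consider the pairs $(\bar a,\Lambda)$ in which $\bar a$ enumerates the set and $E_\Lambda$ holds of its projection to $G$. Such pairs exist because $G\models T_B$. Choose one uniformly, independently for different sets, and give each tuple $(Y,\bar a)$ the table $\Lambda(Y)$.

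Every substructure of $A$ with at most $k$ elements satisfies $\Phi$. This is clear if it is contained in $B$. Otherwise, map the projection of its new elements to $H_B$. The relation $U$ forces a common $\gamma$. Use $\gamma$ on $B$ and the third components on the new elements, and apply Lemma~\ref{translate}. It follows that $A\models\Phi$, whatever the random choices were.

We claim that, for large $\mu$, some outcome has the following property:
\begin{quote}
for all sets $V_g\subseteq\{g\}\times[\mu]$ of size at least $\mu/h$, and every fact $E_\Lambda(g_1,\dots,g_\ell)$ of $G$ with $\ell\ge2$, some pair $(\bar a,\Lambda)$ with $\bar a\in V_{g_1}\times\dots\times V_{g_\ell}$ was chosen.
\end{quote}
Fix the sets and the fact. Even if some $g_j$ coincide, the sets $V_{g_j}$ have pairwise disjoint subsets of size $\lfloor\mu/(hr)\rfloor$. These give at least $\lfloor\mu/(hr)\rfloor^2$ independent trials. Each succeeds with probability at least some $\varepsilon>0$ that does not depend on $\mu$. There are at most $2^{\mu|G|}$ choices of the sets, so the union bound proves the claim.

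For such an outcome, take a homomorphism $G(A)\to H$, and let $\gamma$ be its restriction to $B$. Let $V_g$ be a largest colour class in $\{g\}\times[\mu]$, with colour $c_g$. The map $g\mapsto(\gamma,\Lambda_g,c_g)$ preserves $U$. It preserves the unary facts, because every copy of $g$ received $\Lambda_g$. It preserves the remaining facts by the claim. Thus $G\to H_B$.
\end{proof}

\begin{lem}\label{back}
If $k$ is a bound for all the pairs $(T_B,H_B)$, then every minimal countermodel of $\Phi$ has fewer than $\Ram(kt+1)$ elements.
\end{lem}

\begin{proof}
Put $n=kt+1$, and suppose that $A$ is a minimal countermodel with at least $\Ram(n)$ elements. Then $G(A)$ is a minimal obstruction for $(T_\Phi,H)$. Lemma~\ref{ramsey} gives an admissible profile $\Pi$ with kernel $Z\subseteq A$, and a homomorphism $g\mapsto u_g$ from $G(A)$ to $K_n(\Pi)$. Let $B$ be the substructure of $A$ on $Z$, possibly empty. The kernel words have no blanks, so $\zeta$ is a homomorphism $G(B)\to H$. Hence $(T_B,H_B)$ is defined.

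We define a model $G$ of $T_B$ on $A\setminus Z$. Let $U$ hold of all pairs. Give each tuple $\bar g$ of length $\ell\le r$ one fact $E_\Lambda(\bar g)$, as follows.
\begin{itemize}
\item If the entries of $\bar g$ are distinct, let $\Lambda(Y)$ be the table of $(Y,\bar g)$ in $A$.
\item Otherwise choose $\Lambda(Y)$ so that $E_{\Lambda(Y)}(Y,u_{g_1},\dots,u_{g_\ell})$ holds in $K_n(\Pi)$. This is possible by Lemma~\ref{basic}(1), since no kernel element occurs twice in this tuple.
\end{itemize}
In both cases $E_{\Lambda(Y)}(Y,u_{g_1},\dots,u_{g_\ell})$ holds in $K_n(\Pi)$. Write $\Lambda_g$ for the unary $B$-table of $g$.

For any $k$ or fewer elements $g$, there is a column $i$ in which none of the $u_g$ is blank. If $w_g$ is the word of $u_g$, then $g\mapsto(\zeta,\Lambda_g,w_g(i))$ is a homomorphism from this substructure to $H_B$. Since $k$ is a bound, $G\to H_B$.

All images under this homomorphism have the same first component $\gamma$. Colour $Z$ by $\gamma$, and colour the other elements by the third components of their images. By Lemma~\ref{translate}, $A\models\Phi$, a contradiction.
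\end{proof}

\begin{thm}\label{uniform}
There is an algorithm that decides whether a uniform sentence has a first-order equivalent, and constructs one if it does. In particular, this holds for all sentences $\exists\bar X\forall x\forall y\,\varphi$ with $\varphi$ quantifier-free.
\end{thm}

\begin{proof}
Apply Theorem~\ref{main} to the finitely many pairs $(T_B,H_B)$. If one of them lacks finite duality, there is no first-order equivalent, by Lemmas~\ref{compact} and~\ref{blow}. Otherwise compute a common bound $k$. By Lemma~\ref{back} we can list all minimal countermodels. The sentence saying that none of them embeds is equivalent to $\Phi$.
\end{proof}

A \emph{generalised matrix} over $\tau$ has a finite set of parts. It assigns an entry $0$, $1$ or $*$ to each symbol $R\in\tau$ and each tuple of parts of the arity of $R$. A \emph{partition} of a structure assigns parts to its elements so that tuples with entry $1$ belong to $R$ and tuples with entry $0$ do not. One may impose this on all tuples, or only on tuples of distinct elements.

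\begin{cor}
Under either convention, it is decidable whether a generalised matrix, over any finite signature, has finitely many minimal non-partitionable structures. If it does, they can be listed.
\end{cor}

\begin{proof}
Use one unary quantified symbol for each part. One conjunct says that every element lies in exactly one part. For each $R$, a further conjunct states the conditions on $R(x_1,\dots,x_\ell)$, and this is its only atom with several variables apart from equalities. The sentence is uniform.
\end{proof}

Symmetry and the absence of repeated entries are also uniform conditions, and their own minimal countermodels have bounded size. Adding them as conjuncts gives the corollary for uniform hypergraphs of any fixed rank.

\subsection{Undecidability for three variables}

Berger \cite{Ber} proved that it is undecidable whether a finite set of Wang tiles can tile the plane. By compactness, it can do so exactly when it can tile every finite square.

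\begin{thm}\label{three}
It is undecidable whether a sentence $\exists X\forall x\forall y\forall z\,\varphi$ has a first-order equivalent, where $X$ is unary and $\varphi$ is quantifier-free and contains no equality.
\end{thm}

\begin{proof}
Given a set of tiles, take a binary symbol $W_i$ for each tile $i$, a binary symbol $E$, and unary symbols $S,F$. Let $\chi$ be the universal closure of the conjunction of $\bigvee_iW_i(x,y)$ and the following formulae:
\[
\begin{array}{ll}
\neg\bigl(E(x,y)\wedge W_i(x,z)\wedge W_j(y,z)\bigr)&\text{if $j$ cannot be placed to the right of $i$,}\\[2pt]
\neg\bigl(E(x,y)\wedge W_i(z,x)\wedge W_j(z,y)\bigr)&\text{if $j$ cannot be placed above $i$.}
\end{array}
\]
Let $\Phi$ be
\[
\chi\wedge\exists X\forall x\forall y\,\bigl((S(x)\to X(x))\wedge(X(x)\wedge E(x,y)\to X(y))\wedge\neg(X(x)\wedge F(x))\bigr).
\]
This can be written in the required form. The least set satisfying the first two conditions on $X$ is the set of elements reachable from $S$. Substituting it shows that $\Phi$ holds exactly when $\chi$ holds and no directed path leads from $S$ to $F$.

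Suppose that the plane can be tiled. On $[n]$, let $E$ be the successor relation, let $S=\{1\}$ and $F=\{n\}$, and let the $W_i$ describe a tiling of the $n\times n$ square. This is a minimal countermodel for each $n$. By Lemma~\ref{compact}, $\Phi$ has no first-order equivalent.

Suppose instead that some $n\times n$ square cannot be tiled. A model of $\chi$ then has no directed walk $v_1,\dots,v_n$, since choosing a tile on each pair $(v_i,v_j)$ would tile that square. So only paths with fewer than $n$ vertices need to be excluded, and $\Phi$ has a first-order equivalent.
\end{proof}

The same construction shows that positivity cannot be dropped from Theorem~\ref{main}. The sentence $\chi$ is a conjunction of one positive clause and finitely many negative clauses. Take the two-element structure of Example~\ref{reach}, with every $W_i$ interpreted as the full relation. It has finitely many minimal obstructions among the models of $\chi$ exactly when the plane cannot be tiled.

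\section{Concluding remarks and further work}

For existential second-order sentences with a universal first-order part, the existence of a first-order equivalent is decidable with two variables and undecidable with three. Several related questions are not answered here.

\begin{description}
\item[Complexity] The bounds $n_0$ and $\Ram(n_0)$ are computable but very large. We have not determined the complexity of either decision problem. It would be useful to have a direct structural criterion, comparable to the dismantling criterion of \cite{LLT}.

\item[Finite structures] Lemma~\ref{compact} concerns equivalence on all structures. Our procedure does not decide whether a sentence has a first-order equivalent on finite structures alone.

\item[Existential axioms] We used the closure of the models of $T$ under substructures to pass to minimal obstructions. We do not know whether a corresponding theorem holds for positive $\forall\exists$ axioms.
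\end{description}

\end{document}
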